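# Mixing and mean-field coalescence without reversibility or transitivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hermon proved that a reversible Markov chain has uniform mixing time $O(t_{\rm rel}\log(e\,t_{\rm hit}/t_{\rm rel}))$. He deduced the Aldous–Fill conjecture on mean-field coalescence for reversible transitive chains. We strengthen both results and extend them to all finite irreducible chains. The main theorem couples coalescing random walks with Kingman's coalescent. For a reversible chain with mean meeting time $m\ge t_{\rm rel}$, the total error is $O(\sqrt{m\,t_{\rm rel}}\log(e\,t_{\rm hit}/t_{\rm rel}))$, and this order is attained. As a consequence we prove Hermon's conjecture on non-transitive chains.

## 1. Introduction

### 1.1 Notation

Let $Q$ be an irreducible Markov generator on a set $V$ of size $n\ge2$. Write $P_t=e^{tQ}$, let $\pi$ be the stationary law, and put $\Pi f=\pi(f)$. A dagger denotes time reversal. All implicit constants are absolute, and $W_1$ is the $L^1$ Wasserstein distance.

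Let $T_x$ be the hitting time of $x$ and $t_{\rm hit}=\max_{x,y}\mathbb E_xT_y$. Put
$$d(t)=\max_x\|P_t(x,\cdot)-\pi\|_{\rm TV},\qquad t_{\rm mix}=\min\{t:d(t)\le1/4\},$$
$$t^\infty_{\rm mix}(\varepsilon)=\min\Big\{t:\max_{x,y}\Big|\frac{P_t(x,y)}{\pi(y)}-1\Big|\le\varepsilon\Big\}.$$

The additive reversibilization $\bar Q=(Q+Q^\dagger)/2$ has Dirichlet form $\mathcal E(f)=\langle-Qf,f\rangle_\pi$. Let $\gamma$ be its spectral gap and $\alpha=\inf\mathcal E(f)/{\rm Ent}_\pi(f^2)$ its log-Sobolev constant. Let $H=\max_x\bar{\mathbb E}_\pi T_x$, computed for $\bar Q$. We also use
$$\rho(t)=\|P_t-\Pi\|_{L^2(\pi)\to L^2(\pi)},\qquad t_{\rm rel}=\min\{t:\rho(t)\le1/e\}\le 1/\gamma,$$
$$\varphi_x(t)=\sum_y\frac{P_t(x,y)^2}{\pi(y)}-1,\qquad t_*=\max_x\int_0^\infty\varphi_x(t)\,dt .$$
For reversible chains, $t_{\rm rel}=1/\gamma$ and $2\int_0^\infty\varphi_x=\mathbb E_\pi T_x$, so $t_*=H/2\asymp t_{\rm hit}$ (see [H, §2]).

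Let $\tau$ be the meeting time of two independent stationary walks, and put $m=\mathbb E\tau$. Lemma 5 shows that $m\le t_*$, with equality for transitive chains.

Start coalescing walks from every site, and let $N_t$ be the number of particles at time $t$. Put
$$\mathsf C_k=\inf\{t:N_t\le k\},\qquad \mathsf C=\mathsf C_1,\qquad D_k=\mathsf C_{k-1}-\mathsf C_k,\qquad \mu_k=m\Big/\binom k2 .$$
Thus $D_k$ is the time spent with exactly $k$ particles. Let $\mathsf Z=\sum_{k\ge2}\xi_k/\binom k2$, where the $\xi_k$ are independent ${\rm Exp}(1)$ variables. A sequence of chains is *mean-field* if $W_1(\mathsf C/m,\mathsf Z)\to0$.

### 1.2 Previous results

Hermon [H, Theorem 1] proved that for reversible chains
$$t^\infty_{\rm mix}(\varepsilon)\le\gamma^{-1}\max\{1,\log(\gamma H/\varepsilon)\}.\tag{1}$$

Oliveira [O2, Theorems 1.1 and 1.2] proved two bounds on $W_1(\mathsf C/m,\mathsf Z)$:

- For reversible transitive chains, it is $O\big([\frac{t_{\rm mix}}m\log\frac m{t_{\rm mix}}]^{1/6}\big)$.
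- For general chains, it is $O\big([\beta\log(1/\beta)\log^4n]^{1/6}\big)$. Here $\beta=(1+q_{\max}t_{\rm mix})\max_x\pi(x)$, and $q_{\max}$ is the largest total jump rate.

Combining (1) with the first bound, Hermon showed that reversible transitive chains with $t_{\rm rel}=o(t_{\rm hit})$ are mean-field. This solved [AF, Open Problem 14.12]. He conjectured in [H, §1] that transitivity can be replaced by the two assumptions $\max\pi\asymp\min\pi$ and $\max_x\mathbb E_\pi T_x\asymp\min_x\mathbb E_\pi T_x$.

For expectations, Oliveira [O1] proved $\mathbb E\mathsf C_k\lesssim t_{\rm hit}/k+t_{\rm mix}$ for reversible chains. Kanade, Mallmann-Trenn and Sauerwald [KMS] proved the tight bound $\mathbb E\mathsf C\lesssim t_{\rm meet}+\sqrt{t_{\rm mix}t_{\rm meet}}\log n$ for lazy walks on graphs, where $t_{\rm meet}$ is the worst-case mean meeting time. See [KPT, Lemma 26] for a comparison in continuous time for reversible chains.

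Kingman limits for a fixed number of particles are proved in [CCC]. The early particle density on transitive graphs and configuration models is studied in [HLYZ].

### 1.3 New results

The following three theorems hold for every finite irreducible chain.

**Theorem 1.** For every $\varepsilon>0$,
$$t^\infty_{\rm mix}(\varepsilon)\le\frac1\gamma+\left(\int_{\log\varepsilon}^{\log(\gamma H)}\frac{dy}{\max\{\gamma,\alpha y\}}\right)_+ .\tag{2}$$
For reversible chains, $H$ may be replaced by $H/e$ in (2). In addition,
$$t^\infty_{\rm mix}(\varepsilon)\le t_{\rm rel}\Big(4+\log_+\frac{(t_*t_*^\dagger)^{1/2}}{\varepsilon\, t_{\rm rel}}\Big).\tag{3}$$

Dropping $\alpha y$ from the reversible form of (2) gives exactly (1).

In fact, (2) gains an unbounded factor whenever (1) loses one. To see this, take $\varepsilon=1/2$ and $\ell=\log_+(\gamma H)$. Reversible chains satisfy $t^\infty_{\rm mix}(1/2)\gtrsim1/\alpha\ge2/\gamma$ [DS]. So if (1) is off by a diverging factor, then $\alpha\ell/\gamma\to\infty$. In that case (2) is $O(\alpha^{-1}\log(\alpha\ell/\gamma))=o(\ell/\gamma)$.

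Without reversibility, the chain's own hitting times cannot be used in (1); see Section 6.

The next theorem is the main result. Define
$$\Delta=\min\Big\{\sqrt{t_{\rm rel}(m+t_{\rm rel})}\,\log\Big(e+\frac{t_*}{t_{\rm rel}}\Big),\ \ \sqrt{t_{\rm mix}(m+t_{\rm mix})}\,\log n\Big\}.$$

**Theorem 2.** The coalescing walks can be coupled with independent ${\rm Exp}(1)$ variables $\xi_2,\xi_3,\dots$ so that
$$\sum_{k\ge2}\mathbb E|D_k-\mu_k\xi_k|\lesssim\Delta.\tag{4}$$
In particular, $W_1(\mathsf C,m\mathsf Z)\lesssim\Delta$ and $\mathbb E\mathsf C=2m+O(\Delta)$.

The proof uses the following bound, which removes both reversibility and the mixing-time term from the result of [O1].

**Theorem 3.** For every $k\ge1$, $\ \mathbb E\mathsf C_k\lesssim t_*/k$.

**Corollary 4.** A sequence of chains is mean-field under any one of the following conditions.

1. $t_{\rm rel}\log^2(e\,t_*/m)=o(m)$. For reversible chains this means $t_{\rm rel}\log^2(e\,t_{\rm hit}/m)=o(m)$.
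2. $t_{\rm mix}\log^2n=o(m)$.
3. The chains are transitive, not necessarily reversible, and $t_{\rm rel}=o(m)$.
4. The chains are reversible, $\max_x\mathbb E_\pi T_x/\min_x\mathbb E_\pi T_x$ is bounded, and $t_{\rm rel}=o(t_{\rm hit})$.

Part 4 proves Hermon's conjecture, without its assumption on $\pi$. Theorem 2 also improves Oliveira's two rates, when they are small, to
$$\sqrt{t_{\rm rel}/m}\,\log(m/t_{\rm rel})\qquad\text{and}\qquad\sqrt\beta\,\log n .$$
Section 6 shows that the order in (4) is attained. It also shows that $o(m)$ in parts 1 and 2 cannot be replaced by any fixed positive multiple of $m$.

## 2. Proof of Theorem 1

We use Nash's method. The third inequality in (5) appears in [SS], and the second is a standard consequence of the log-Sobolev inequality (compare [GMT]).

Fix $x$, and put $u=P_t(x,\cdot)/\pi$ and $\varphi=\varphi_x(t)={\rm Var}_\pi u$. Then $\varphi'=-2\mathcal E(u)$. We claim that
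$$\mathcal E(u)\ge\max\{\gamma\varphi,\ \alpha(1+\varphi)\log(1+\varphi),\ \varphi^2/H\}.\tag{5}$$
The first bound is the Poincaré inequality. The second follows from Jensen's inequality in the form ${\rm Ent}(u^2)\ge\|u\|_2^2\log(\|u\|_2^2/\|u\|_1^2)$.

For the third, let $g_y=\mathbf 1_y/\pi(y)-1$. Then
$$\langle g_y,(-\bar Q)^{-1}g_y\rangle_\pi=\int_0^\infty\Big(\frac{\bar P_t(y,y)}{\pi(y)}-1\Big)dt=\bar{\mathbb E}_\pi T_y .$$
By Cauchy–Schwarz, $u(y)-1=\langle g_y,u\rangle_\pi\le\sqrt{H\mathcal E(u)}$. Since $\varphi=\pi(u(u-1))\le\max(u-1)$, the claim follows.

The third bound gives $(1/\varphi)'\ge2/H$, so $\varphi_x(1/(2\gamma))\le\gamma H$. In the reversible case, the spectral decomposition gives $\varphi_x(t)=\sum_ic_ie^{-2\lambda_it}$ with $c_i\ge0$ and $\sum_i c_i/\lambda_i\le H$. Hence $\varphi_x(t)\le H/(2et)$, which gains the factor $e$.

The first two bounds in (5) give
$$(\log\varphi)'\le-2\max\{\gamma,\alpha\log\varphi\}.$$
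Therefore $\varphi_x(t)\le\varepsilon$ when $2t$ equals the right side of (2). The reversed chain has the same Dirichlet form, so the same holds for $\varphi_y^\dagger$. Cauchy–Schwarz gives
$$|P_{2t}(x,y)/\pi(y)-1|\le\big(\varphi_x(t)\varphi_y^\dagger(t)\big)^{1/2},\tag{6}$$
which proves (2).

For (3), write $r=t_{\rm rel}$. Since $\varphi_x$ is nonincreasing, $\varphi_x(r)\le t_*/r$. Submultiplicativity gives $\rho(t)\le e^{1-t/r}$. Hence
$$\varphi_x(t)\le\rho(t-r)^2\varphi_x(r)\le e^{4-2t/r}\,t_*/r\qquad(t\ge r).\tag{7}$$
The reversed chain has the same $\rho$. Applying (7) to both chains and using (6) proves (3). ∎

## 3. Proof of Theorem 3

The first lemma is a variant of the meeting-time estimate in [AF, Proposition 14.5].

**Lemma 5.** $\min_x\int_0^\infty\varphi_x\le m\le t_*$.

*Proof.* For independent walks $X,Y$, consider $\mathbf 1\{X_t=Y_t\}/\pi(X_t)$. It has mean $1$ from stationarity, and mean $1+\varphi_x(t)$ from $(x,x)$. The strong Markov property at $\tau$ gives, for $\lambda>0$,
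$$\frac1\lambda=\mathbb E\Big[e^{-\lambda\tau}\Big(\frac1\lambda+\int_0^\infty e^{-\lambda t}\varphi_{X_\tau}(t)\,dt\Big)\Big].$$
Rearranging and letting $\lambda\downarrow0$ yields $m=\mathbb E\int_0^\infty\varphi_{X_\tau}$. ∎

By the graphical construction, adding particles to the initial configuration can only increase $N_t$. We also need the following domination, used in [O1] and [KMS].

**Lemma 6.** Run independent walks from distinct sites. Call some of them predators and the others prey. A prey dies when it first meets a predator. For coalescing walks from the same sites, $N_t$ is stochastically at most the number of predators plus the number of living prey.

*Proof.* Give each walk a token. When two tokens are at one site, discard one. A dying prey that still holds a token hands it to the predator it has met. The tokens are always carried by distinct independent walks, so they evolve as coalescing walks. Each is held by a predator or a living prey. ∎

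*Proof of Theorem 3.* Run independent walks $X^1,\dots,X^N$ from distinct sites $x_1,\dots,x_N$, where $N\ge64$. Put $t=64t_*/N$, so that $8(t+t_*)/N\le t/4$. We show that a fixed fraction of the walks meet another walk by time $t$.

Let $g_i(u,y)=\sum_{j\ne i}P_u(x_j,y)$. Call $(u,y)$ *good for $i$* if $g_i(u,y)\ge N\pi(y)/8$. Set $w_i=1/g_i$ at good points and $w_i=0$ elsewhere. Define
$$L_{ij}=\int_0^tw_i(u,X^i_u)\mathbf 1\{X_u^i=X_u^j\}\,du,\qquad L_i=\sum_{j\ne i}L_{ij}.$$
Then $\mathbb E[L_i\mid X^i]$ is the time that $X^i$ spends at good points during $[0,t]$. In particular, it is at most $t$.

*First moment.* If $(u,y)$ is not good for $i$, then
$$\sum_jP_u(x_j,y)<N\pi(y)/4\qquad\text{or}\qquad P_u(x_i,y)>N\pi(y)/8.$$
At time $u$, the expected number of walks at points of the first kind is at most $N/4$. Walk $i$ is at a point of the second kind with probability at most $8(1+\varphi_{x_i}(u))/N$. Thus
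$$\frac1N\sum_i\mathbb EL_i\ge t-\frac t4-\frac{8(t+t_*)}N\ge\frac t2 .$$

*Second moment.* Expand $L_{ij}^2$ and apply the Markov property at the earlier of the two times. Since $w_i(u,y)\le8/(N\pi(y))$,
$$\mathbb EL_{ij}^2\le2\,\mathbb EL_{ij}\cdot\frac{8(t+t_*)}N\le\frac t2\,\mathbb EL_{ij}.$$
Given $X^i$, the variables $L_{ij}$ are independent. Hence $\mathbb EL_i^2\le t^2+t^2/2$. By Cauchy–Schwarz,
$$\sum_i\mathbb P(L_i>0)\ge\sum_i\frac{(\mathbb EL_i)^2}{3t^2/2}\ge\frac N6 .$$

*Conclusion.* Make each walk a predator independently with probability $1/2$. A walk that meets another walk is a dead prey with conditional probability at least $1/4$. Lemma 6 gives $\mathbb EN_t\le23N/24$, and so $\mathbb P(N_t\le47N/48)\ge1/47$.

By monotonicity, this holds from every configuration with at most $N$ particles. Repeating the attempt, the expected time to go from $N$ to at most $47N/48$ particles is $O(t_*/N)$. Summing a geometric series proves the theorem for $k\ge64$.

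Finally, $d(u)\le\frac12\sqrt{t_*/u}$ gives $d(16t_*)\le1/8$. Also $\mathbb P(\tau>4t_*)\le1/4$ by Lemma 5. So any two walks meet by time $20t_*$ with probability at least $1/2$. Each of the last $63$ mergers therefore takes expected time $O(t_*)$. ∎

## 4. Meetings of stationary walks

Let $r$ be either $t_{\rm rel}$ or $5t_{\rm mix}$. In both cases $\rho(r)\le1/e$. For the second choice, interpolation between $L^1$ and $L^\infty$ gives $\rho(t)^2\le4d(t)$, and $d(jt_{\rm mix})\le2^{-j}$.

Rescale time so that $r=1$, and put
$$M=m+1,\qquad p=\mathbb P(\tau\le1).$$

### 4.1 Three walks

The next inequality requires no symmetry of the chain, and it is what allows us to drop transitivity. Write $\tau_{ij}$ for the meeting time of independent stationary walks $X^i$ and $X^j$.

**Lemma 7.** $\mathbb P(\tau_{12}\le1,\ \tau_{13}\le1)\le2p^{3/2}$.

*Proof.* Partition $V$ according to which of the coalescing particles have merged by time $1$. Let $B_x$ be the block containing $x$. For every $x$,
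$$\mathbb P_{x,\pi}(\tau\le1)^2=\big(\mathbb E\,\pi(B_x)\big)^2\le\mathbb E\sum_{\text{blocks }B}\pi(B)^2=p .$$
Given the first two walks, $X^3_{\tau_{12}}$ has law $\pi$. The strong Markov property therefore gives $\mathbb P(\tau_{12}\le\tau_{13}\le1)\le p\sqrt p$. The other order is symmetric. ∎

The operator $P_t$ preserves both the constants and the mean-zero functions. Hence any number of independent copies of the chain, viewed as one chain, has the same function $\rho$.

Let $U_0$ be a function of the stationary product chain on $[0,1]$, and let $U_i$ be its shift by $i$. By the Markov property, $|{\rm Cov}(U_0,U_i)|\le e^{1-i}\,{\rm Var}\,U_0$ for $i\ge1$. Consequently,
$${\rm Var}(U_0+\dots+U_{u-1})\le5u\,\mathbb EU_0^2.\tag{8}$$

**Lemma 8.** We have $p\asymp1/M$. Moreover, for one prey and $j$ predators, all independent and stationary,
$$\mathbb P(\text{the prey is alive at time }t)\le2\exp\Big(-\frac{ct}{M/j+\sqrt M}\Big),\tag{9}$$
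where $c>0$ is absolute.

*Proof.* For integers $i\ge1$ we have $\mathbb P(\tau\le i)\le ip$. So $M\ge\sum_{i\ge0}(1-ip)_+\ge1/(2p)$.

Let $U_i$ count the predators that meet the prey during $[i,i+1]$. Then $\mathbb EU_0=jp$, and Lemma 7 gives $\mathbb EU_0^2\le jp+2j^2p^{3/2}$. By (8) and Chebyshev's inequality, the prey survives to time
$$u=\big\lceil50\big((jp)^{-1}+2p^{-1/2}\big)\big\rceil$$
with probability at most $1/10$.

Let $\mathbf X$ be the product chain and $\mathbf P_t$ its semigroup. Define
$$Af(\mathbf x)=\mathbb E_{\mathbf x}[f(\mathbf X_u);\ \text{the prey is alive at time }u].$$
Then $\|A\|_{2\to2}\le1$ and $\|A1\|_2^2\le1/10$. Splitting $f$ into its mean and its mean-zero part gives
$$\|A\mathbf P_1f\|_2\le\sqrt{1/10+e^{-2}}\,\|f\|_2\le\tfrac12\|f\|_2 .$$
So the prey survives to time $l(u+1)$ with probability at most $\langle1,(A\mathbf P_1)^l1\rangle\le2^{-l}$. Since $1/p\le2M$, this proves (9). Taking $j=1$ also gives $M\lesssim1/p$. ∎

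Since $p\ge\sum_x\pi(x)^2\ge1/n$, Lemma 8 implies $M\lesssim n$.

### 4.2 Parameters and first bounds

Fix a large absolute integer $A_0\ge100$. If $r=t_{\rm rel}$, put $h=\lceil A_0(1+t_*)\rceil$. If $r=5t_{\rm mix}$, put $h=A_0n$. In both cases
$$M\le h,\qquad d(t)\le he^{-t},\qquad \mathbb E\mathsf C_h\lesssim1.\tag{10}$$
In the first case these follow from Lemma 5, (7) and Theorem 3. In the second they follow from $M\lesssim n$, $d(t)\le2^{-\lfloor5t\rfloor}$ and $\mathsf C_h=0$.

Set
$$s=\lceil10\log h\rceil,\qquad\eta=h^{-8},\qquad K=\lceil\sqrt M\rceil .$$
To prove Theorem 2, it suffices to bound the left side of (4) by $O(s\sqrt M)$. By (10) we have the following fact.

**Burn-in.** From any starting sites, the joint law of at most $h$ independent walks at time $s$ is within $\eta$ of stationarity in total variation.

**Lemma 9.**

(a) $\mathbb E\mathsf C_K\lesssim s\sqrt M$.

(b) Let $1\le k\le K$. From any configuration of at most $2k$ particles, the expected time until at most $k$ remain is $O(M/k+s)$.

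*Proof.* (a) First wait until time $\mathsf C_h$. If more than $K$ particles remain, choose $K$ of them as predators. By burn-in and (9), some prey survives a further time $s+t$ with probability at most
$$\eta+2h\exp\big(-ct/(2\sqrt M)\big).$$
This is at most $1/2$ for a suitable $t=O(s\sqrt M)$. Apply Lemma 6, and repeat until success.

(b) Choose $\lceil k/2\rceil$ predators. If more than $k$ predators and living prey remain, then at least $k/2$ prey are alive. From stationarity, (9) and Markov's inequality make this probability at most $1/4$ at a time $O(M/k)$. Add a burn-in, apply Lemma 6, and repeat until success. ∎

Summing (b) over dyadic $k$ gives $\mathbb E\mathsf C\lesssim M+s\sqrt M$. For any coupling, the left side of (4) is at most $\mathbb E\mathsf C+2m$. So Theorem 2 holds whenever $s>c_0\sqrt M$, for any fixed $c_0>0$.

**From now on we assume $s\le c_0\sqrt M$**, where $c_0$ is a sufficiently small absolute constant. In particular, $m\asymp M$ and $M/s$ is large.

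### 4.3 The first meeting among $k$ walks

Put $\delta_k=k^2s/M+k/\sqrt M$.

**Lemma 10.** Among $k$ independent stationary walks, let $Y$ be the number of pairs that meet during $[0,3s]$. Then
$$\mathbb E[Y(Y-1)]\lesssim\frac{k^2s}M\,\delta_k .$$

*Proof.* Two disjoint pairs both meet with probability at most $(3sp)^2$. For overlapping pairs, let
$$U_i=\mathbb P(X^2\text{ meets }X^1\text{ during }[i,i+1]\mid X^1).$$
Then $\mathbb EU_i=p$, and $\mathbb EU_i^2\le2p^{3/2}$ by Lemma 7. Conditional independence given $X^1$, together with (8), yields
$$\mathbb P(\tau_{12}\le3s,\ \tau_{13}\le3s)\le\mathbb E\Big(\sum_{i<3s}U_i\Big)^2\le(3sp)^2+30sp^{3/2}.$$
There are at most $k^4$ disjoint and $k^3$ overlapping ordered choices of two pairs. Now use $p\asymp1/M$. ∎

Let $\sigma_k$ be the first meeting time among $k$ independent stationary walks, and put $q_k=\mathbb P(s<\sigma_k\le2s)$. As in [O2], we combine an exponential approximation in the style of Aldous [A] with inclusion–exclusion. Here we need the approximation to have additive error $O(s)$.

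**Lemma 11.** We have $q_2=(s/m)(1+O(s/M))$. For all $k\ge2$ and $\xi\sim{\rm Exp}(1)$,
$$W_1(\sigma_k,\mu_k\xi)\lesssim s+\sqrt M/k.\tag{11}$$

*Proof.* Let $k_0=\lfloor c_1\sqrt{M/s}\rfloor$, where $c_1$ is a small absolute constant. Choose $c_0$ small enough that $k_0\ge2$. Suppose first that $2\le k\le k_0$.

*Step 1: exponential approximation.* Let $B_i$ be the event that some pair meets during $[(i-1)s,is]$. Put $G_i=B_1^c\cap\dots\cap B_i^c$ and $F_i=\mathbb P(G_i)$, with $F_0=1$. Write $a=\mathbb P(B_1)$ and $q=q_k=\mathbb P(B_1^c\cap B_2)\le a$.

We have $1/(2h)\le p\le a\le k^2sp\le1/4$, so $\eta\le a^2$. Burn-in gives
$$a+2q\ge\mathbb P(B_1\cup B_3)\ge2a-a(a+\eta),\qquad F_{i+2}\le(1-a+\eta)F_i .$$
Hence $q\ge a/4$ and $\sum_{i\ge0}F_i\le4/a$.

For $i\ge3$,
$$F_{i-1}-F_i=\mathbb P(G_{i-3}\cap B_{i-1}^c\cap B_i)-\mathbb P(G_{i-3}\cap B_{i-2}\cap B_{i-1}^c\cap B_i).$$
By burn-in, the first term is within $\eta F_{i-3}$ of $qF_{i-3}$. The second is at most $(a+\eta)(F_{i-3}-F_{i-2})$. Thus $e_i=F_i-(1-q)F_{i-1}$ satisfies
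$$|e_i|\le\eta F_{i-3}+q(F_{i-3}-F_{i-1})+2a(F_{i-3}-F_{i-2}).$$
Also $|e_1|,|e_2|\le a$. Summing gives $\sum_i|e_i|\le10a$.

Since $F_i-(1-q)^i=\sum_{j=1}^i(1-q)^{i-j}e_j$, we obtain
$$\sum_i|F_i-(1-q)^i|\le10a/q\le40 .$$
So $\max\{1,\lceil\sigma_k/s\rceil\}$ is within $W_1$ distance $40$ of a geometric variable of mean $1/q$. That variable is within distance $2$ of $\xi/q$. Therefore
$$W_1(\sigma_k,\,s\xi/q_k)\lesssim s.\tag{12}$$

*Step 2: identifying the rate.* For $k=2$, (12) gives $|m-s/q_2|\lesssim s$. This is the first assertion of the lemma.

If $s<\sigma_k\le2s$, then some pair first meets in $(s,2s]$. The converse holds when $Y=1$. Hence
$$0\le\binom k2q_2-q_k\le\mathbb E[Y;\,Y\ge2]\le\mathbb E[Y(Y-1)].$$
Lemma 10 gives $q_k=(s/\mu_k)(1+O(\delta_k))$. Since $\delta_k\le c_1^2+c_1$ is small,
$$|s/q_k-\mu_k|\lesssim\mu_k\delta_k\lesssim s+\sqrt M/k .$$
Together with (12), this proves (11) for $k\le k_0$.

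For $k>k_0$, the distance in (11) is at most $\mathbb E\sigma_{k_0}+\mu_{k_0}\lesssim s$. ∎

## 5. Proof of Theorem 2

We first build a coupling in which $D_k$ exceeds $\mu_k\xi_k$ only slightly on average. A lower bound on the single number $\mathbb E\mathsf C$ then controls all the errors in the other direction.

### 5.1 The coupling

For $2\le k\le n$, let $S_k$ be the conditional survival function of $D_k$ given the history up to time $\mathsf C_k$. It is the survival function of the first meeting time of $k$ independent walks from distinct sites, so it is continuous.

Set $\xi_k=-\log S_k(D_k)$. This variable is ${\rm Exp}(1)$, independent of the history up to $\mathsf C_k$, and determined by the history up to $\mathsf C_{k-1}$. Thus the $\xi_k$ are independent. For $k>n$, adjoin further independent ${\rm Exp}(1)$ variables.

Conditionally on the history, $\xi_k$ is a nondecreasing function of $D_k$. Hence
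$$\mathbb E(D_k-\mu_k\xi_k)_+=\mathbb E\int_0^\infty\big(S_k(t)-e^{-t/\mu_k}\big)_+dt .$$
For $k\le K$, burn-in gives
$$S_k(s+t)\le\mathbb P(\sigma_k>t)+\eta\,\mathbb P_\nu(\sigma_k>t)$$
for some initial law $\nu$ that does not depend on $t$. Lemma 9(b) with $k=1$ gives $\mathbb E_\nu\sigma_k\lesssim M$. The integral is therefore at most
$$s+W_1(\sigma_k,\mu_k\xi)+O(\eta M)+\mu_k(1-e^{-s/\mu_k})\lesssim s+\sqrt M/k .$$
The terms with $k>K$ contribute at most $\mathbb E\mathsf C_K$ in total. Since $\log K\le s$, Lemma 9(a) gives
$$\sum_{k\ge2}\mathbb E(D_k-\mu_k\xi_k)_+\lesssim s\sqrt M .$$

Now $|z|=2z_+-z$, $\sum_k D_k=\mathsf C$ and $\sum_k\mu_k=2m$. So it remains to prove
$$\mathbb E\mathsf C\ge2m-O(s\sqrt M).\tag{13}$$

### 5.2 The lower bound on the mean

Start coalescing particles at $K$ independent sites with law $\pi$, and let $\tilde{\mathsf C}$ be their coalescence time. By monotonicity, $\mathbb E\tilde{\mathsf C}\le\mathbb E\mathsf C$.

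By Lemma 9(b) and $s\le c_0\sqrt M$, the expected time during which the number of particles lies in $(k,2k]$ is $O(M/k)$ for $k\le K$. In particular, $\mathbb E\tilde{\mathsf C}\lesssim M$.

For $i\ge1$, let $n_i$ be the number of particles at time $is$, and let $\mathcal F_i$ be the history up to that time. For $i\le0$, let $n_i=K$ and let $\mathcal F_i$ be trivial. Put
$$R_i=n_{i-1}-n_i,\qquad J_i=n_{i-3}-n_i .$$

**Conditional estimates.** From any fixed time onwards, we may realize the system using independent labelled walks, deleting the higher label when two undeleted walks meet. Each merger is then the *first* meeting of some pair, and different mergers come from different pairs. We claim that
$$\mathbb E[R_i\mid\mathcal F_{i-3}]\le\binom{n_{i-3}}2(q_2+\eta)\qquad(i\ge2),\tag{14}$$
$$\mathbb E[J_i(J_i-1)\mid\mathcal F_{i-4}]\lesssim\frac{n_{i-4}^2\,s}M\,\delta_{n_{i-4}}\mathbf 1\{n_{i-4}\ge2\}\qquad(i\ge1).\tag{15}$$

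For (14), start the realization at time $(i-3)s$. A pair counted by $R_i$ does not meet in $[(i-2)s,(i-1)s]$ and does meet in $((i-1)s,is]$. By burn-in, this has probability at most $q_2+\eta$.

For (15), start at time $(i-4)s$. Then $J_i$ is at most the number of pairs that meet in $[(i-3)s,is]$. Apply burn-in and Lemma 10. The burn-in error $\eta n_{i-4}^4$ is absorbed because $\eta\le M^{-2}$.

When the conditioning is trivial, use the original $K$ stationary walks instead; no burn-in is needed. These walks also give $\mathbb ER_1\le\binom K2sp$.

**A pathwise inequality.** Suppose $j=n_{i-3}\ge2$. Then
$$\frac2{n_i}-\frac2{n_{i-1}}\le\frac{R_i}{\binom j2}+\frac{6J_i(J_i-1)}{j^2}.\tag{16}$$
If $J_i\le1$, this is an equality. If $J=J_i\ge2$, use $(j-J)(J+1)\ge j$ to bound the left side by
$$\frac{2J}{j(j-J)}\le\frac{2J(J+1)}{j^2}\le\frac{6J(J-1)}{j^2}.$$

Let $I$ be the first $i\ge1$ such that $n_i=1$ or $n_i<n_{i-1}/2$. For $i\le I$ we have $n_{i-1}\ge2$, $n_{i-3}\ge n_{i-4}/2$ and $n_{i-1}\ge n_{i-4}/8$.

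If $n_I>1$, then $J_I\ge R_I>n_{I-1}/2$, so $J_I\ge\max\{2,n_{I-4}/16\}$. Hence in all cases
$$2-\frac2{n_I}\le1024\,\frac{J_I(J_I-1)}{n_{I-4}^2}.$$
Add this to the sum of (16) over $1\le i\le I$. All terms are nonnegative, so we may extend the sums to every $i\ge 1$:
$$2-\frac2K\le\sum_{i\ge1:\ n_{i-3}\ge2}\frac{R_i}{\binom{n_{i-3}}2}+1048\sum_{i\ge1}\frac{J_i(J_i-1)}{n_{i-4}^2}.\tag{17}$$

**Taking expectations.** Multiply (17) by $m$ and take expectations. The left side is at least $2m-2\sqrt M$.

By (14) and Lemma 11, the first sum contributes at most
$$msp+m(q_2+\eta)\Big(2+\frac{\mathbb E\tilde{\mathsf C}}s\Big)\le\big(1+O(s/M)\big)\mathbb E\tilde{\mathsf C}+O(s)\le\mathbb E\tilde{\mathsf C}+O(s).$$

By (15), the second sum contributes
$$O\Big(s\sum_{l\ge-3}\mathbb E[\delta_{n_l};\,n_l\ge2]\Big).$$
The expected number of $l\ge-3$ with $n_l\in(k,2k]$ is at most $5+O(M/(ks))=O(M/(ks))$. Summing over $k=1,2,4,\dots$ below $K$, this contribution is at most a constant times
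$$\sum_k\frac Mk\,\delta_{2k}\lesssim\sum_k\big(ks+\sqrt M\big)\lesssim s\sqrt M .$$
This proves (13), and hence Theorem 2. ∎

### 5.3 Proof of Corollary 4

For part 1, put $x=m/t_{\rm rel}$ and $y=t_*/m\ge1$. The hypothesis says that $\log^2(ey)/x\to0$. Thus $x\to\infty$ and
$$\Delta/m\le\sqrt{x^{-1}+x^{-2}}\,\big(\log(e+x)+\log y\big)\to0 .$$
Part 2 is immediate from Theorem 2. By Lemma 5, $t_*=m$ in part 3, and $m$, $t_*$ and $t_{\rm hit}$ are of the same order in part 4. So both follow from part 1. ∎

For the rate $\sqrt\beta\log n$ stated in the introduction, note that two stationary walks jump onto the diagonal at rate at most $2q_{\max}\max\pi$. With $r=5t_{\rm mix}$, this gives $p\le10\beta$. Lemma 8 then gives $t_{\rm mix}/m\lesssim\beta$ when $\beta$ is small.

## 6. Sharpness

**Theorem 2 and Corollary 4.** The following example is a simplified form of the mechanism in [KMS]. Let $\theta\to0$ and $n\ge\theta^{-3}$. Give one site $o$ mass $\pi(o)=\theta$, spread the remaining mass uniformly, and set $Q(x,y)=\pi(y)$ for $y\ne x$. This chain is reversible, with $t_{\rm rel}=1$, $t_{\rm mix}\asymp1$ and $t_*\asymp n$.

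Fix $k\ge2$ and run $k$ independent walks from distinct sites. Let $v_0$ and $v_1$ be the mean time until two of them are at $o$, starting with $o$ empty and occupied respectively. First-step analysis gives
$$v_0=\frac1{k\theta}+v_1,\qquad(k-1)\theta\, v_1=1+\frac{1-\theta}{k\theta}.$$
So both are asymptotic to $1/(k(k-1)\theta^2)$. Meetings away from $o$ occur at rate at most $k^2/n=o(\theta^2)$, so they change these means by a factor $1+o(1)$. Hence $m\sim1/(2\theta^2)$, and $\mathbb ED_k\sim\mu_k$ for each fixed $k$.

For every $k\le\theta n$, the total merger rate is at most $k\theta+k^2/n\le2k\theta$. Thus $\mathbb ED_k\ge1/(2k\theta)$. For every coupling,
$$\sum_k\mathbb E|D_k-\mu_k\xi_k|\ge\sum_{1/\theta<k\le\theta n}\Big(\frac1{2k\theta}-\mu_k\Big)\ge\frac{\log(\theta^2n)-O(1)}{2\theta}\gtrsim\frac{\log n}\theta\asymp\Delta .$$
So the order in (4) is attained.

Now fix $b>0$ and choose $n$ so that $\theta\log n\to b$. The same estimates give $\liminf\mathbb E\mathsf C/m\ge2+b$, so the sequence is not mean-field. Yet the left sides in parts 1 and 2 of Corollary 4 are $O(b^2m)$, and $b$ can be arbitrarily small.

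**Theorem 1.** On $\mathbb Z_n$, let the chain step from $x$ to $x+1$ at rate $1$ and jump to a uniform site at rate $1/n$. Then $t_{\rm rel}\le1/\gamma\le n$. Within time $2n$, the chain makes a full circuit with probability bounded below, so $t_{\rm hit}\lesssim n$.

However, $\max_yP_t(0,y)\gtrsim e^{-t/n}/\sqrt t$ for $t\ge1$. Hence $t^\infty_{\rm mix}(1/2)\ge(\frac12-o(1))\,n\log n$. So without reversibility, (1) fails by an unbounded factor if $H$ is computed from the chain's own hitting times.
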